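# A short proof that scale mixtures of Boolean stable laws are freely and classically infinitely divisible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arizmendi and Hasebe proved that every scale mixture of a Boolean stable law is both freely and classically infinitely divisible if the index is at most 1/2, or at most 2/3 in the symmetric case. We give a short, elementary proof that treats all parameters and all mixing laws at once. For the free part, we obtain the Voiculescu transform from an explicit iteration that preserves a convex sector, so that every iterate already has the required sign. The classical part follows by taking a square root of the denominator of the density.

## 1. Introduction

Let $\mathbb C^+$ be the open upper half-plane and let $\Omega=\mathbb C\setminus(-\infty,0]$. Arguments and powers are principal unless stated otherwise. For a real random variable $W$, write
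$$G_W(z)=\mathbb E\frac1{z-W},\qquad F_W(z)=\frac1{G_W(z)},\qquad z\in\mathbb C^+ .$$

A pair $(\alpha,\rho)$ with $\alpha>0$ and $0\le\rho\le1$ is *admissible* if $\alpha\max(\rho,1-\rho)\le1$. Put $\omega=e^{i\pi\rho}$. The Boolean stable variable $B=B_{\alpha,\rho}$ of Speicher and Woroudi [SW] is defined by
$$F_B(z)=z\bigl(1+(z/\omega)^{-\alpha}\bigr).$$
If $X\ge0$ is independent of $B$ and $Y=X^\alpha$, conditioning on $X$ gives
$$zG_{XB}(z)=\mathbb E\,\frac{(z/\omega)^\alpha}{(z/\omega)^\alpha+Y}.\tag{1}$$

**Theorem.** *Suppose that*
$$\alpha\max(\rho,1-\rho)\le 1-\alpha.\tag{$*$}$$
*Then for every random variable $X\ge0$ independent of $B_{\alpha,\rho}$, the law of $XB_{\alpha,\rho}$ is both freely and classically infinitely divisible.*

Condition $(*)$ holds for every $\rho$ when $\alpha\le1/2$, and for $\rho=1/2$ when $\alpha\le2/3$. These two cases are the main theorem of Arizmendi and Hasebe [AH16, Theorem 1.1]. They also showed that $(*)$ is necessary and sufficient for all the mixtures to be freely infinitely divisible.

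### Previous proofs

I know of two earlier routes to the free part.

1. *Conformal mapping* ([AH16], extending the case $X=1$ in [AH14]). One reduces by approximation to finitely valued $X$, continues $F_{XB}$ across the real line, studies it on the boundary of a sector, and applies a univalence criterion from [BH]. For $\alpha>1/2$ the sector has opening greater than $2\pi$, and three local inverses must be glued together.

2. *Free multiplicative convolution.* For $\rho\in\{0,\frac12,1\}$, [AH16] identifies the mixtures as compound free Poisson laws. Arizmendi, Hasebe and Kitagawa [AHK] extended the underlying identities to all $\rho$ by constructing an $S$-transform for arbitrary laws on $\mathbb R$. The final computation is short, but it rests on the multiplicativity of the $S$-transform for unbounded laws [BV, AP, AHK] and on the existence of fractional free multiplicative convolution powers [BB05].

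For the classical part, [AH16] treats the two cases separately. It quotes the Goldie–Steutel theorem on exponential mixtures for one, and a theorem on Cauchy mixtures for the other (see [St] and [SH, §IV.10]).

### What is new

The contribution is the proof, which is complete in Sections 2 and 3.

The free part comes down to one inequality between angles, (2) below. It needs no approximation of $X$, boundary analysis, univalence criterion, Riemann surface or multiplicative free convolution, and it has no case distinctions. The idea of constructing analytic functions in free probability by iteration comes from Belinschi and Bercovici [BB05, BB07]. What is new here is a choice of iteration for which the sign of the Voiculescu transform is evident at every step.

The classical part is also a single argument, and it includes a proof of the Goldie–Steutel theorem. It covers the asymmetric pairs in $(*)$ with $\alpha>1/2$, which the classical results of [AH16] omit. That extension could also be deduced from Bosch's work [Bo].

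### Tools

We use the following standard facts, together with the fact that weak limits of infinitely divisible laws are infinitely divisible.

**(A) The Bercovici–Voiculescu criterion** [BV, §5]. For any law, $F$ has an analytic right inverse $\zeta\mapsto\zeta+\phi(\zeta)$ on a truncated cone $\{|\operatorname{Re}\zeta|<\operatorname{Im}\zeta,\ |\zeta|>R\}$, with $\phi(iy)=o(y)$. The law is freely infinitely divisible if and only if this *Voiculescu transform* $\phi$ extends analytically to $\mathbb C^+$ with $\operatorname{Im}\phi\le0$.

**(B) Vitali's theorem.** If a sequence of analytic functions from $\mathbb C^+$ to the closed lower half-plane converges on a set with an accumulation point in $\mathbb C^+$, then it converges locally uniformly on $\mathbb C^+$.

**(C) Two forms of Nevanlinna's representation** ([BV, Proposition 5.2] and [SSV, Chapters 6–7]).

- (C1) An analytic map $F:\mathbb C^+\to\mathbb C^+$ with $F(iy)/iy\to1$ as $y\to\infty$ equals $F_W$ for some $W$.
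- (C2) If $g$ is analytic on $\Omega$, positive on $(0,\infty)$, and $\operatorname{Im}g\le0$ on $\mathbb C^+$, then $g(x)=a+\int_{[0,\infty)}(x+t)^{-1}\sigma(dt)$ with $a\ge0$ and $\sigma\ge0$. In particular, $g$ is the Laplace transform of a positive measure on $[0,\infty)$.

## 2. Free infinite divisibility

We first note that every Voiculescu transform can be computed by iteration near infinity.

**Lemma 1.** *Let $G$ and $\phi$ be the transforms of any law, and let $\zeta=iy$ with $y$ large. Then the sequence*
$$m_0=1,\qquad m_{n+1}=\zeta m_n\,G(\zeta m_n)$$
*stays in the disc $D=\{|m-1|\le\frac14\}$, and $\zeta(m_n-1)\to\phi(\zeta)$.*

*Proof.* By dominated convergence, $zG(z)\to1$ as $z\to\infty$ nontangentially. So for large $y$, the map $T(m)=\zeta m\,G(\zeta m)$ satisfies $|T-1|\le\frac18$ on $\{|m-1|\le\frac12\}$. By Cauchy's estimate $|T'|\le\frac12$ on $D$, so $T$ is a contraction of $D$. By (A), the point $1+\phi(\zeta)/\zeta$ lies in $D$ for large $y$ and is fixed by $T$. ∎

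We now run this iteration for $XB$ on the whole upper half-plane.

**The sector.** Put $\beta=\alpha/(1-\alpha)$, so that $(*)$ says $\beta\rho\le1$ and $\beta(1-\rho)\le1$. For $\zeta\in\mathbb C^+$, let $\theta=\arg\zeta$ and $\delta=\beta(\theta-\pi\rho)$. Then
$$0\le\theta-\delta\le\pi,\tag{2}$$
because $\theta-\delta$ is affine in $\theta$, with value $\pi\beta\rho$ at $\theta=0$ and value $\pi-\pi\beta(1-\rho)$ at $\theta=\pi$.

Let $K_\zeta$ be the set of nonzero numbers whose argument lies between $0$ and $\delta$, inclusive. Since $0<\theta<\pi$, (2) gives $|\delta|<\pi$. Thus $K_\zeta\subset\Omega$ is a sector of opening less than $\pi$, and it contains the mean of any bounded $K_\zeta$-valued random variable.

**The map.** For $m\in K_\zeta$, define
$$T_\zeta(m)=\mathbb E\,\frac{s}{s+Y},\qquad\text{where } s=(\zeta/\omega)^\alpha\, m^\alpha .$$
We have $\arg s=(1-\alpha)\delta+\alpha\arg m$, so $s\in K_\zeta$. The expectation is an analytic function of $s\in\Omega$, since the integrand is bounded by $1/\cos(\frac12\arg s)$.

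As $Y\ge0$, the argument of $s+Y$ lies between $0$ and $\arg s$. Hence both $s/(s+Y)$ and $s+Y$ lie in $K_\zeta$. The first of these facts gives
$$T_\zeta(m)\in K_\zeta.\tag{3}$$
The second shows that $\zeta/(s+Y)$ has argument between $\theta$ and $\theta-\delta$, hence in $[0,\pi]$ by (2). Therefore
$$\operatorname{Im}\bigl[\zeta\,(T_\zeta(m)-1)\bigr]=-\,\mathbb E\Bigl[Y\operatorname{Im}\frac{\zeta}{s+Y}\Bigr]\le0.\tag{4}$$

**The limit.** By (3), the recursion $m_0(\zeta)=1$, $m_{n+1}(\zeta)=T_\zeta(m_n(\zeta))$ defines analytic functions on $\mathbb C^+$. By (4), the functions
$$\phi_n(\zeta)=\zeta\,(m_n(\zeta)-1)$$
satisfy $\operatorname{Im}\phi_n\le0$.

If $\zeta=iy$ and $m\in K_\zeta\cap D$, then $s=(\zeta m/\omega)^\alpha$, so (1) gives $T_\zeta(m)=\zeta m\,G_{XB}(\zeta m)$. Lemma 1 therefore shows that $\phi_n(iy)\to\phi(iy)$ for all large $y$, where $\phi$ is the Voiculescu transform of $XB$. By (B), the $\phi_n$ converge on $\mathbb C^+$ to an analytic extension of $\phi$ with nonpositive imaginary part. By (A), $XB$ is freely infinitely divisible. ∎

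## 3. Classical infinite divisibility

Let $L$ be a standard exponential variable. All products of random variables in this section have independent factors.

**Lemma 2.** *Under $(*)$, $B$ has the law of $LV$ for some real random variable $V$.*

*Proof.* Since $\alpha<1$, the function $G_B$ extends continuously to $\mathbb R\setminus\{0\}$, and $zG_B(z)\to0$ as $z\to0$. By Stieltjes inversion, $B$ has a density. Its value at $\pm x$, for $x>0$, is
$$\frac{\sin\tau}{\pi}\,\frac{x^{\alpha-1}}{Q(x)},\qquad Q(x)=(x^\alpha+\cos\tau)^2+\sin^2\tau,\tag{5}$$
where $\tau=\pi\alpha\rho$ for the plus sign and $\tau=\pi\alpha(1-\rho)$ for the minus sign. In both cases $\tau\le\pi\alpha$, and $(*)$ gives $\tau\le\pi-\pi\alpha$. In particular $\tau\le\pi/2$.

Now let $x\in\Omega$ and suppose that $Q(x)\in[0,\infty)$. Then either $x^\alpha$ is real, or it lies on the vertical segment joining $-e^{i\tau}$ to $-e^{-i\tau}$. The second alternative is impossible: the nonzero points of that segment have $|\arg|\ge\pi-\tau\ge\pi\alpha$, whereas $|\arg x^\alpha|<\pi\alpha$. So $x>0$, and then $Q(x)>0$.

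It follows that $Q$ has no zero in $\Omega$, and that the analytic branch $g=Q^{-1/2}$ that is positive on $(0,\infty)$ takes no real value on $\mathbb C^+$. Hence $\operatorname{Im}g$ has constant sign on $\mathbb C^+$. This sign is negative because $g'(1)<0$.

By (C2), $g$ is the Laplace transform of a positive measure. So is $x^{\alpha-1}$, and hence so is the product $x^{\alpha-1}g(x)^2$. Thus (5) equals $\int e^{-ux}\kappa_\pm(du)$ for positive measures $\kappa_\pm$, which have no mass at $0$ because (5) is integrable. This exhibits the law of $B$ as a mixture of the laws of $\pm L/u$, with weights $\kappa_\pm(du)/u$. ∎

Bosch [Bo] proved by Laplace inversion along a contour that $1/Q$ is completely monotone in this range. He also proved that it is hyperbolically completely monotone; see also [AJ]. The square root replaces the contour computation.

The next lemma is the Goldie–Steutel theorem in its two-sided form. Our proof combines Boolean convolution powers [SW] with geometric compounding, as in [KMM].

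**Lemma 3.** *For every real random variable $W$, the product $LW$ is infinitely divisible.*

*Proof.* For $t<0$, put $z=1/(it)\in\mathbb C^+$. The characteristic function of $LW$ is
$$f(t)=\mathbb E\frac1{1-itW}=\frac{z}{F_W(z)}.$$
Let $0<p<1$ and $q=1-p$. By (C1), $pF_W(z)+qz=F_{W'}(z)$ for some $W'$. The characteristic function $h$ of $LW'$ therefore satisfies $1/h=p/f+q$ for $t<0$, and by conjugation for all $t$. Rearranging gives
$$p+qf=\frac{p}{1-qh}=\exp\sum_{k\ge1}\frac{q^k}{k}\,(h^k-1).$$
The right side is a compound Poisson characteristic function. Letting $p\to0$ shows that $f$ is infinitely divisible. ∎

By Lemma 2, $XB$ has the law of $L\cdot(XV)$, which is infinitely divisible by Lemma 3. **This completes the proof of the theorem.** ∎

## 4. Sharpness and complements

This section is not needed for the theorem. For completeness, it recovers the converse and two further statements of [AH16]. The counterexamples are those of [AH14, AH16].

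**Proposition.** *If an admissible pair violates $(*)$, then some scale mixture $XB_{\alpha,\rho}$ is not freely infinitely divisible.*

*Proof.* Suppose that every scale mixture is freely infinitely divisible. For each of them, (A) and the identity theorem give
$$\phi(F(z))=z-F(z),\qquad z\in\mathbb C^+.\tag{6}$$
In particular, $F$ is injective.

*Case $\alpha>1$.* Here $\omega\in\mathbb C^+$, and $F_B(\omega r)=\omega(r+r^{1-\alpha})$ is not injective in $r>0$.

*Case $\alpha=1$.* Take $\mathbb P(X=0)=\frac14$ and $\mathbb P(X=1)=\frac34$. Then $F(z)=z(z+\omega)/(z+\omega/4)$, and the equation $F(\zeta+\phi(\zeta))=\zeta$ becomes
$$(2\phi(\zeta)+\zeta+\omega)^2=\zeta^2-\omega\zeta+\omega^2.$$
This identity extends to $\mathbb C^+$. One of the simple zeros $\omega e^{\pm i\pi/3}$ of the right side lies in $\mathbb C^+$, but the square of an analytic function has no simple zero.

*Case $\alpha<1$.* Since $-B_{\alpha,\rho}$ has the law of $B_{\alpha,1-\rho}$, we may assume that $\beta\rho>1$. Take $X=1$ and $z=\omega s^{1/\alpha}$ in (6), with $-\pi\alpha\rho<\arg s<0$. This gives
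$$\phi\bigl(\omega s^{1/\beta}(1+s)\bigr)=-\omega s^{1/\beta}.$$
Continue this identity analytically in $s$, first clockwise along a small circle to $\arg s=-\pi$, and then along the interval $(-1,0)$. Because $\pi\rho-\pi/\beta>0$, the point $\omega s^{1/\beta}(1+s)$ stays in $\mathbb C^+$ if the circle is small enough. With $c=e^{i\pi(\rho-1/\beta)}$, we obtain
$$\phi\bigl(c\,r^{1/\beta}(1-r)\bigr)=-c\,r^{1/\beta},\qquad 0<r<1.$$
This is impossible, since $r^{1/\beta}$ is injective on $(0,1)$ and $r^{1/\beta}(1-r)$ is not. ∎

**Univalence for $\alpha\le1/2$.** In this range, [AH16] also shows that $H(\zeta)=\zeta+\phi(\zeta)$ is injective on $\mathbb C^+$. This follows from Section 2. By Hurwitz's theorem, $m=\lim m_n=H(\zeta)/\zeta$ never vanishes, so $m\in K_\zeta$ and $m=T_\zeta(m)$. The number $\arg\zeta+\arg m$ lies between $\theta$ and $\theta+\delta$. It therefore lies in the fixed open interval $(-\pi\beta\rho,\ \pi+\pi\beta(1-\rho))$, whose length is $\pi(1+\beta)\le2\pi$. So the value $H(\zeta)=\zeta m$ determines $s$, then $m=\mathbb E[s/(s+Y)]$, and finally $\zeta$.

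**Symmetric laws with $\alpha\le1$.** For $\rho=1/2$, classical infinite divisibility persists up to $\alpha=1$, by the following argument of [AH16]. Formula (1) shows that $B_{\alpha,1/2}$ has the law of the independent product $B_{\alpha,1}B_{1,1/2}$, where $B_{\alpha,1}\ge0$ and $B_{1,1/2}$ is standard Cauchy. So $XB_{\alpha,1/2}$ has characteristic function $\mathbb E\exp(-|t|XB_{\alpha,1})$. This is log-convex and nonincreasing on $[0,\infty)$, so each of its $n$-th roots is a characteristic function by Pólya's criterion.
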